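\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\popo}{\mathbb{P}^1 \times \mathbb{P}^1}
\newcommand{\pr}{\mathbb{P}}

\begin{document}

\title[Symbolic powers via binary forms]{Symbolic powers of ideals of
general points in $\popo$ via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guardo, Harbourne and Van Tuyl proved that the symbolic and ordinary
powers of the ideal of $s$ general points in $\popo$ all agree exactly
when $s$ is $1$, $2$, $3$ or $5$. We give a short, self-contained proof,
valid in every characteristic. It replaces the geometry of blow ups by a
substitution that turns bihomogeneous forms into binary forms. One
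induction handles all four values of $s$, and it applies equally to any
number of points on an irreducible curve of bidegree $(1,1)$ and to any
odd number of points on an irreducible curve of bidegree $(2,1)$.
\end{abstract}

\maketitle

\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\setcounter{theorem}{0}

\section{Introduction}

The containment theorems of \cite{ELS,HH} have prompted many comparisons
of the symbolic powers $I^{(m)}$ of an ideal with its ordinary powers
$I^m$; see \cite{BH} for points in the plane and \cite{GHVT2} for lines in
projective space. The simplest possible behavior is that $I^{(m)}=I^m$ for
every $m$. Complete intersections behave this way, and criteria for other
ideals to do so are given in \cite{Ho,LS}. Our subject is the ideal of a
finite set of points in $\popo$, which is also the ideal of a union of
lines in $\pr^3$.

The ground field $k$ is algebraically closed, and no assumption is made on
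its characteristic. We give a new proof of the main theorem of
\cite{GHVT}.

\begin{theorem}[Guardo--Harbourne--Van Tuyl]\label{main}
For the ideal $I$ of $s\geq1$ general points in $\popo$, the following hold.
\begin{itemize}
\item[(a)] If $s\in\{1,2,3,5\}$, then $I^{(m)}=I^m$ for every $m\geq1$.
\item[(b)] If $s=4$, then $I^{(3)}\neq I^3$ and $I^{(4)}\neq I^3$.
\item[(c)] If $s\geq6$, then $I^{(2)}\neq I^2$.
\end{itemize}
\end{theorem}

The proof is completed at the end of section \ref{results}. As in
\cite{GHVT}, it covers every set of points in multiplicity 1 generic
position, an open condition recalled in section \ref{generic}. Part (b)
has two assertions because the arXiv version of \cite{GHVT} states the
second in its introduction, apparently as a misprint for the first, which
is proved in its body.

The difficulty lies in part (a). The proof in \cite{GHVT} treats each value
of $s$ separately, and for $s=3$ and $s=5$ it works on the blow up of the
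points. For five points it needs the negative curves on a cubic surface,
theorems on the rank of multiplication maps and on normal generation, and
the generators of a semigroup of divisor classes. Three infinite families
of classes are then left to be handled individually, two of them by
restriction to elliptic curves. Cooper et al.\ \cite{C+} later simplified
several results on arithmetically Cohen-Macaulay sets of points in
$\popo$. Their criterion does not apply to $s\geq2$ general points, which
are not arithmetically Cohen-Macaulay, and for five points they quote
\cite{GHVT}. We know of no other proof of that case.

Our approach starts from the observation that the points in (a) lie on the
graph of a map $\pr^1\to\pr^1$ of degree $d\leq2$. On this graph, a form in
$I^{(m)}$ becomes a binary form divisible by $g^m$, where $g$ is the
equation of the points. We write down a product of $m$ elements of $I$
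giving the same binary form, subtract it, and divide by the equation of
the graph. This lowers $m$ by one. The argument uses only linear algebra
and unique factorization, and what it needs from $s$ is just that
$s\equiv1\pmod d$; see Theorem \ref{graphthm}. It also shows that
$I^{(2)}=I^2$ for four general points (Remark \ref{foursquare}), which
\cite{GHVT} observed in computer experiments.

Several ingredients come from earlier work. Restricting to a curve through
the points and inducting on the multiplicity is a classical technique,
going back to Castelnuovo; for points on a plane conic see \cite{Ca} and
\cite[Proposition 2.4]{BH}. Dividing by the equation of the curve, or by a
product of rules, is how \cite{GHVT} disposes of the bidegrees in which
these are fixed components. What we add is the subtraction step, which
makes that division available in all the remaining bidegrees. Our proof of
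(b) is essentially that of \cite{GHVT}. Our proof of (c) is their dimension
count with an adjusted bidegree, so that $s=6$ is no longer a special case,
and with an obvious inequality in place of a theorem on the Hilbert
function of double points. No result from the literature is used in the
proofs.

\renewcommand{\thetheorem}{\thesubsection.\arabic{theorem}}
\setcounter{theorem}{0}

\section{Background}\label{background}

\subsection{Ideals of points in $\popo$}
Let $R=k[x_0,x_1,y_0,y_1]$, with $x_0,x_1$ of bidegree $(1,0)$ and
$y_0,y_1$ of bidegree $(0,1)$. A \emph{form} in $R$ is a bihomogeneous
element. Fix a set $Z=\{P_1,\ldots,P_s\}$ of distinct points
$P_r=(A_r,B_r)\in\popo$. Then $I(P_r)=(\ell_r,\ell'_r)$, where
$\ell_r\in R_{(1,0)}$ vanishes at $A_r$ and $\ell'_r\in R_{(0,1)}$ vanishes
at $B_r$. The ideal of $Z$ and its symbolic powers are
\[
I=I(Z)=\bigcap_{r} I(P_r),\qquad I^{(m)}=\bigcap_{r} I(P_r)^m\supseteq I^m.
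\]
The \emph{order} at $P_r$ of a nonzero form $f$ is the largest $n$ with
$f\in I(P_r)^n$. When studying a single point $P_r$, we may take $\ell_r$
and $\ell'_r$ to be two of the four variables. Then $I(P_r)^n$ is spanned by
the monomials of degree at least $n$ in these two variables. In
particular, orders add when forms are multiplied.

\begin{lemma}\label{divide}
Let $m\geq2$ and $f\in (I^{(m)})_{(i,j)}$. Then $f\in I\cdot I^{(m-1)}$ in
each of the following cases:
\begin{itemize}
\item[(a)] $f$ is divisible by a form having order exactly $1$ at every
point of $Z$;
\item[(b)] $i<m$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) the divisor lies in $I$, and the quotient lies in $I^{(m-1)}$
because orders add. In case (b), use variables adapted to $P_r$. Every
monomial of $f$ has degree less than $m$ in $\ell_r$, so it must involve
$\ell'_r$. Hence $f$ is divisible by the product of the $\ell'_r$, taking one
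factor for each distinct $B_r$. This product has order exactly $1$ at every
point of $Z$, so (a) applies.
\end{proof}

\subsection{Restriction to a graph}\label{graphs}
Let $S=k[x_0,x_1]$, and let $p,q\in S_d$ be coprime, with $d\geq1$. We call
the graph of the map $[p:q]\colon\pr^1\to\pr^1$ a \emph{graph of degree
$d$}. Its equation is $F=qy_0-py_1$, so these graphs are exactly the
irreducible curves of bidegree $(d,1)$. Restriction to the graph is the
substitution
\[
\rho\colon R\to S,\qquad \rho(f)=f(x_0,x_1,p,q),
\]
a ring homomorphism that sends $R_{(a,b)}$ into $S_{a+db}$.

\begin{lemma}\label{restrict}
Suppose $Z$ lies on this graph, and put $g=\ell_1\cdots\ell_s\in S_s$.
\begin{itemize}
\item[(a)] If $f\in I^{(m)}$, then $g^m$ divides $\rho(f)$. If $f$ is a form
and $g$ divides $\rho(f)$, then $f\in I$.
\item[(b)] If $m\geq2$ and $f\in I^{(m)}$ is a form with $\rho(f)=0$, then
$f\in I\cdot I^{(m-1)}$.
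\item[(c)] If $d\leq2$, $a\geq1$ and $b\geq0$, then
$\rho(R_{(a,b)})=S_{a+db}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $B_r=[p(A_r):q(A_r)]$, a form $f$ vanishes at $P_r$ if and only if
$\ell_r$ divides $\rho(f)$. This gives the second assertion. It also gives
$\rho(I(P_r)^m)\subseteq(\ell_r^m)$, and the first assertion follows because
the points $A_r$ are distinct.

(b) The form $F$ is irreducible and $f$ vanishes wherever $F$ does, so $F$
divides $f$. The order of $F$ at $P_r$ is exactly $1$, since its
restriction $q(A_r)y_0-p(A_r)y_1$ to $\{A_r\}\times\pr^1$ is a nonzero linear
form. Now use Lemma \ref{divide}(a).

(c) Let $n\geq1$. As $p$ and $q$ are coprime, $pS_n\cap qS_n=pqS_{n-d}$, and
this space has dimension $n-d+1$ because $n\geq d-1$. So $pS_n+qS_n$ has
dimension $2(n+1)-(n-d+1)=n+d+1$, and therefore equals $S_{n+d}$. The claim
follows by induction on $b$ from $\rho(R_{(a,0)})=S_a$ and
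$\rho(R_{(a,b+1)})=p\,\rho(R_{(a,b)})+q\,\rho(R_{(a,b)})$.
\end{proof}

\subsection{Multiplicity 1 generic position}\label{generic}
Following \cite{GHVT}, we call $Z$ \emph{multiplicity 1 generic} if
\begin{equation}\label{hilb}
\dim I(Y)_{(i,j)}=\max\{0,\ (i+1)(j+1)-|Y|\}
\end{equation}
for all subsets $Y\subseteq Z$ and all $i,j\geq0$. In particular, the $A_r$
are then distinct, the $B_r$ are distinct, and no nonzero form of bidegree
$(1,1)$ vanishes at four of the points.

General points have this property. Indeed, for a fixed subset and a fixed
bidegree, \eqref{hilb} is an open condition on $(P_1,\ldots,P_s)$, and it can
be met by choosing the points one at a time. Only finitely many bidegrees
need to be considered: once the $A_r$ are distinct and the $B_r$ are
distinct, \eqref{hilb} holds for $\max\{i,j\}\geq s-1$ by interpolation in
one variable.

\begin{lemma}\label{ongraph}
Let $Z$ be multiplicity 1 generic. If $s\leq3$, then $Z$ lies on a graph of
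degree $1$. If $s=5$, then $Z$ lies on a graph of degree $2$.
\end{lemma}

\begin{proof}
For $s\leq3$, some automorphism of $\pr^1$ sends each $A_r$ to $B_r$. For
$s=5$, there is a nonzero form $qy_0-py_1\in I_{(2,1)}$, since
$\dim R_{(2,1)}=6$. A common linear factor of $p$ and $q$ would vanish at no
more than one $A_r$. Dividing by it would leave a form of bidegree $(1,1)$
vanishing at four of the points, which is impossible. So $p$ and $q$ are
coprime.
\end{proof}

\section{Results for general points of $\popo$}\label{results}

We first prove equality of powers for points on a graph. We then show that
equality fails for four general points and for six or more.

\subsection{When $I^{(m)}$ equals $I^m$}

\begin{theorem}\label{graphthm}
Let $I$ be the ideal of $s$ distinct points on a graph of degree $d$. If
$d=1$, or if $d=2$ and $s$ is odd, then $I^{(m)}=I^m$ for every $m\geq1$.
\end{theorem}

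\begin{proof}
Write $s=dt+1$, and let $\rho$ and $g$ be as in section \ref{graphs}. For
$0\leq b\leq t$ we have $s-db\geq1$, so by Lemma \ref{restrict}(c) there is a
form $G_b$ of bidegree $(s-db,b)$ with $\rho(G_b)=g$. By Lemma
\ref{restrict}(a), $G_b\in I$.

We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$ and
assume $I^{(m-1)}=I^{m-1}$, so that $I\cdot I^{(m-1)}=I^m$. We must show that
each $f\in(I^{(m)})_{(i,j)}$ lies in $I^m$. By Lemmas \ref{divide}(b) and
\ref{restrict}(b), we may assume $i\geq m$ and $\rho(f)\neq0$. Since $g^m$
divides $\rho(f)$, we then have $i+dj\geq ms$.

Put $c=\min\{j,(m-1)t\}$, and let $G$ be a product of $m-1$ of the forms
$G_0,\ldots,G_t$, with repetitions allowed, whose subscripts add up to $c$.
Then $G\in I^{m-1}$ and $\rho(G)=g^{m-1}$. The bidegree of $f$ minus that of
$G$ is $(a,j-c)$, where
\[
a=i-(m-1)s+dc=
\begin{cases}
i+dj-(m-1)s & \text{if } c=j,\\
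i-(m-1) & \text{if } c=(m-1)t.
\end{cases}
\]
In both cases $a\geq1$. The binary form $\rho(f)/g^{m-1}$ has degree
$a+d(j-c)$, so by Lemma \ref{restrict}(c) it equals $\rho(H)$ for some
$H\in R_{(a,j-c)}$. It is divisible by $g$, so $H\in I$ and $GH\in I^m$.

Now $f-GH$ is a form in $I^{(m)}$ with $\rho(f-GH)=0$. By Lemma
\ref{restrict}(b) it lies in $I^m$, and hence so does $f$.
\end{proof}

\begin{example}
For five general points, $G_0,G_1,G_2$ have bidegrees $(5,0)$, $(3,1)$,
$(1,2)$. Consider $(I^{(3)})_{(5,5)}$, which requires its own argument in
\cite{GHVT}. Here $G=G_2^2$ and we can take $H$ to be a scalar multiple of
$G_1$, so the proof shows that
$(I^{(3)})_{(5,5)}=k\,G_1G_2^2+F\cdot(I^{(2)})_{(3,4)}$.
\end{example}

\subsection{When $I^{(m)}$ differs from $I^m$}

\begin{proposition}\label{four}
If $Z$ is multiplicity 1 generic and $s=4$, then $I^{(3)}\neq I^3$ and
$I^{(4)}\neq I^3$.
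\end{proposition}

\begin{proof}
For each $r$, let $Q_r$ be a nonzero form of bidegree $(1,1)$ vanishing on
$Z\setminus\{P_r\}$. Then $Q_1Q_2Q_3Q_4\in I^{(3)}$ has total degree $8$. By
\eqref{hilb}, $I$ has no nonzero form of total degree less than $3$, so
$I^3$ has none of total degree less than $9$. Thus $I^{(3)}\neq I^3$. Also,
$(\ell_1\ell_2\ell_3\ell_4)^3\in I^3$ has order $3$ at $P_1$, so it is not in
$I^{(4)}$.
\end{proof}

\begin{remark}\label{foursquare}
Although it is not needed for Theorem \ref{main}, we note that
$I^{(2)}=I^2$ for these four points. Let $f\in(I^{(2)})_{(i,j)}$. After
exchanging the factors of $\popo$ if necessary, we have $i\geq j$. Adjoin a
fifth point at which no $\ell_r$ or $Q_r$ vanishes. Each $Q_r$ is unique up
to a scalar, so the proof of Lemma \ref{ongraph} applies and puts $Z$ on a
graph of degree $2$. If $\rho(f)=0$, then $f\in I^2$ by Lemma
\ref{restrict}(b). Otherwise $i+2j\geq8$, and so $i\geq3$. Put
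$c=\min\{j,1\}$; then $i-4+2c\geq1$. Lemma \ref{restrict} gives
$G\in I_{(4-2c,c)}$ and $H\in I_{(i-4+2c,j-c)}$ with $\rho(G)=g$ and
$\rho(H)=\rho(f)/g$. It then gives $f-GH\in I^2$, whence $f\in I^2$.
\end{remark}

\begin{proposition}\label{six}
If $Z$ is multiplicity 1 generic and $s\geq6$, then $I^{(2)}\neq I^2$.
\end{proposition}

\begin{proof}
Write
\[
s=2(u+1)-e=3(v+1)-e',\qquad e\in\{1,2\},\quad e'\in\{0,1,2\}.
\]
We compare the two ideals in bidegree $(3,u+v)$. By \eqref{hilb}, we have
$I_{(0,b)}=0$ for $b<s$, $I_{(1,b)}=0$ for $b<u$, and $I_{(2,b)}=0$ for $b<v$.
Since $u+v<s$, it follows that $(I^2)_{(3,u+v)}=I_{(1,u)}I_{(2,v)}$. These two
factors have dimensions $e$ and $e'$, so
\[
\dim(I^2)_{(3,u+v)}\leq ee'.
\]
On the other hand, in variables adapted to $P_r$, at most three monomials
of a given bidegree lie outside $I(P_r)^2$. So each point imposes at most
three linear conditions, and
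\[
\dim(I^{(2)})_{(3,u+v)}\geq4(u+v+1)-3s=ee'+(v-1)+(e-1)(2-e').
\]
The terms $v-1$ and $(e-1)(2-e')$ are both nonnegative. The first is positive
when $s\geq7$, and the second equals $2$ when $s=6$. Hence the two
dimensions differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
General points are multiplicity 1 generic. Part (a) therefore follows from
Lemma \ref{ongraph} and Theorem \ref{graphthm}, part (b) from Proposition
\ref{four}, and part (c) from Proposition \ref{six}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
C.~Bocci and B.~Harbourne,
\emph{The resurgence of ideals of points and the containment problem},
Proc. Amer. Math. Soc. \textbf{138} (2010), 1175--1190.

\bibitem{Ca}
M.~V.~Catalisano,
\emph{``Fat'' points on a conic},
Comm. Algebra \textbf{19} (1991), 2153--2168.

\bibitem{C+}
S.~Cooper, G.~Fatabbi, E.~Guardo, A.~Lorenzini, J.~Migliore, U.~Nagel,
A.~Seceleanu, J.~Szpond and A.~Van Tuyl,
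\emph{Symbolic powers of codimension two Cohen-Macaulay ideals},
Comm. Algebra \textbf{48} (2020); arXiv:1606.00935.

\bibitem{ELS}
L.~Ein, R.~Lazarsfeld and K.~E.~Smith,
\emph{Uniform bounds and symbolic powers on smooth varieties},
Invent. Math. \textbf{144} (2001), 241--252.

\bibitem{GHVT}
E.~Guardo, B.~Harbourne and A.~Van Tuyl,
\emph{Symbolic powers versus regular powers of ideals of general points in
$\popo$},
Canad. J. Math. \textbf{65} (2013), 823--842; arXiv:1107.4906.

\bibitem{GHVT2}
E.~Guardo, B.~Harbourne and A.~Van Tuyl,
\emph{Asymptotic resurgences for ideals of positive dimensional subschemes
of projective space},
Adv. Math. \textbf{246} (2013), 114--127; arXiv:1202.4370.

\bibitem{Ho}
M.~Hochster,
\emph{Criteria for equality of ordinary and symbolic powers of primes},
Math. Z. \textbf{133} (1973), 53--65.

\bibitem{HH}
M.~Hochster and C.~Huneke,
\emph{Comparison of symbolic and ordinary powers of ideals},
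Invent. Math. \textbf{147} (2002), 349--369.

\bibitem{LS}
A.~Li and I.~Swanson,
\emph{Symbolic powers of radical ideals},
Rocky Mountain J. Math. \textbf{36} (2006), 997--1009.

\end{thebibliography}

\end{document}
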